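\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\h}{{\mathfrak h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\newtheorem*{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title[Lie Groups And Oka Manifolds]{%
Realizing Arbitrary Lie Groups As Automorphism Groups
Of Oka Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every real or complex Lie group with at most countably many
components is the full automorphism group of an Oka manifold.
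More generally, we determine all Lie groups which occur as automorphism
groups of complex manifolds, together with the partial complex
structure which they inherit from the manifold.
\end{abstract}
\maketitle

\section{Introduction}
Bedford and Dadok \cite{BD} and Saerens and Zame \cite{SZ} realized
every compact Lie group as the automorphism group of a bounded domain.
Winkelmann realized every connected Lie group on a Stein, complete
hyperbolic manifold \cite{W} and every countable group on a Riemann
surface \cite{W2}, and he conjectured that his theorem extends to all
Lie groups with countably many components. Later Kan \cite{Kan} lowered
the dimension in the connected case. Shabat and Tumanov
\cite{ST1}, \cite{ST2}, continuing their earlier work on linear groups,
obtained bounded domains for many connected non-linear groups.

All these manifolds are hyperbolic in the sense of Kobayashi.
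Hyperbolicity guarantees from the start that the automorphism group is
finite-dimensional. But it also excludes every non-trivial holomorphic
action of $\C$, so that a complex Lie group is realized only as a real
group. To ask the question in full, one should keep track of the
following structure.

\begin{definition}
Let $G$ be a real Lie group with Lie algebra $\g$.
A {\em partial complex structure} on $G$ is a pair $(\m,J)$, where
$\m\subset\g$ is an $\Ad(G)$-invariant subspace and $J$ is an
endomorphism of $\m$ which commutes with $\Ad(G)$ and satisfies $J^2=-1$.
\end{definition}

Suppose that $G$ acts effectively by biholomorphic transformations on a
complex manifold $X$. Then $\g$ is a real vector space of holomorphic
vector fields, and $\m=\g\cap i\g$, with $J$ the multiplication by $i$,
is a partial complex structure. We say that it is {\em induced by $X$}.
If $X$ is hyperbolic, then $\m=0$. If $X$ is compact and $G=\Aut(X)$,
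then $\m=\g$ by the theorem of Bochner and Montgomery \cite{BM}.

We prove that every triple $(G,\m,J)$ occurs. Moreover it occurs in the
class of manifolds which is opposite to the hyperbolic one. Recall that
$X$ is an {\em Oka manifold} if every holomorphic map from a neighbourhood
of a compact convex set $K\subset\C^n$ to $X$ is a uniform limit on $K$ of
holomorphic maps $\C^n\to X$ (see \cite{F2}). Throughout the paper, Lie
groups have at most countably many components, and $\Aut(X)$ carries the
compact-open topology.

\begin{theorem}\label{main}
Let $G$ be a real Lie group with a partial complex structure $(\m,J)$.
Then there is a connected Oka manifold $X$ with a free and proper
action of $G$ by biholomorphic transformations such that
\begin{enumerate}
\item the map $G\to\Aut(X)$ is an isomorphism of topological groups;
\item the partial complex structure induced by $X$ is $(\m,J)$.
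\end{enumerate}
\end{theorem}

The two extreme cases $\m=0$ and $\m=\g$ read as follows.

\begin{corollary}
Every real Lie group is the automorphism group of an Oka manifold
which admits no non-trivial holomorphic action of $\C$.
Every complex Lie group $G$ is the automorphism group of an Oka manifold
$X$ for which the action map $G\times X\to X$ is holomorphic.
\end{corollary}

The method of \cite{SZ} and \cite{W} rests on extending automorphisms
through a strictly pseudoconvex boundary and then comparing
Chern--Moser invariants. On an Oka manifold there are no normal families
to start from, and there is no a priori reason for $\Aut(X)$ to be
finite-dimensional. For complex groups there is a second difficulty.
If $\xi$ generates a holomorphic action of $\C$ and $f$ is a holomorphic
function with $\xi f=0$, then $f\xi$ generates another such action.
For this reason a product of $G$ with a Stein manifold, for instance,
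has far too many automorphisms.

Both difficulties disappear if $X$ is spread over a projective space
and is a union of projective lines. On the one hand, a neighbourhood of a
line is large enough to contain a copy of $\C^N$. This yields the Oka
property. On the other hand, a biholomorphic map defined near a line is
projective linear. This reduces the study of $\Aut(X)$ to linear algebra.

The construction has three steps. First we pass to a covering group of
$G$, which may be disconnected, and let it act properly on a Riemann
domain over a vector space. Next we replace each ellipsoid in this domain
by a tube around a linear subspace of a projective space. Finally we mark
finitely many orbits by cutting out thin invariant sets of distinct
topological types. Every automorphism has to preserve each marked orbit,
and this forces it to come from the group.

The use of Ado's theorem together with coverings is taken from \cite{W}.
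Destroying symmetries by topologically distinct markers is an old idea,
see de Groot \cite{dG}.

\subsection{Linear groups and countable groups}
For two classes of groups one can say more.

\begin{theorem}\label{linear}
Every closed subgroup of $GL(k,\C)$ is the automorphism group of an Oka
domain in some $\P^N$.
\end{theorem}

\begin{theorem}\label{surface}
Every countable discrete group is the automorphism group of an Oka
surface.
\end{theorem}

The dimension in theorem~\ref{surface} is optimal, since the Oka curves
are $\P^1$, $\C$, $\C^*$ and the elliptic curves, all of which are
homogeneous. The closest earlier result for Oka manifolds known to us
concerns fundamental groups: Guo, Kusakabe and Wang \cite{GKW} showed that
every countable group is the fundamental group of an Oka domain in
$\C^5$. Such a group acts on an Oka manifold, namely the universal
covering, but it need not be the full automorphism group.

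\subsection{The Stein condition}
Theorem~\ref{main} gives the realization of arbitrary Lie groups
asked for in \cite{W}, but our manifolds are neither Stein nor hyperbolic.
We do not prove Winkelmann's conjecture with these two additional
conditions. Neither of them can be added to theorem~\ref{main}. For
hyperbolicity this is clear. On an Oka manifold every negative
plurisubharmonic function is constant, and on a Stein manifold with this
property every action of $\R$ by automorphisms extends to $\C$ \cite{F1}.
Thus a Stein Oka manifold can only realize triples with $\m=\g$.

\section{Linearization}
For disconnected groups we need a version of Ado's theorem which takes
outer automorphisms into account.

\begin{lemma}\label{ado}
Every finite-dimensional complex Lie algebra $\h$ has a faithful
finite-dimensional representation $\rho$ such that $\rho\circ\alpha$ is
equivalent to $\rho$ for every automorphism $\alpha$ of $\h$.
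\end{lemma}
\begin{proof}
Ado's theorem provides a faithful representation $\rho_0$ of
$\h\rtimes\Der(\h)$. For $D\in\Der(\h)$ and $\xi\in\h$ we have
\[
e^{\rho_0(D)}\rho_0(\xi)e^{-\rho_0(D)}=\rho_0(e^D\xi).
\]
The automorphisms $e^D$ generate the identity component $\Aut(\h)^0$.
Hence $\rho_1=\rho_0|_\h$ is equivalent to $\rho_1\circ\alpha$ for all
$\alpha\in\Aut(\h)^0$. The group $\Aut(\h)$ is algebraic and therefore
has finitely many components. Choose one element $\alpha_i$ in each of
them and let $\rho=\bigoplus_i\rho_1\circ\alpha_i$. Composition with an
automorphism permutes the summands up to equivalence.
\end{proof}

\begin{proposition}\label{lin}
Let $G$ be a Lie group with a partial complex structure $(\m,J)$.
Let $G_0$ be the universal covering of its identity component and $F$
the free group of countably infinite rank.

Then there are a semidirect product $\tilde G=G_0\rtimes F$, a discrete
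normal subgroup $\Lambda$ with $\tilde G/\Lambda\simeq G$, and a Lie
group homomorphism $R:\tilde G\to GL(k,\C)$ whose differential $\rho$
has the following properties:
\begin{enumerate}
\item $\rho$ is injective.
\item For $\xi,\eta\in\g$ one has $\rho(\eta)=i\rho(\xi)$ if and only if
$\xi\in\m$ and $\eta=J\xi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set ${\mathfrak n}=\{J\xi-i\xi:\xi\in\m\}$ is an $\Ad(G)$-invariant
complex subspace of $\g\otimes\C$, and in particular an ideal. Thus $G$
acts by automorphisms on the complex Lie algebra
$\h=(\g\otimes\C)/{\mathfrak n}$. The natural map $\g\to\h$ is
injective, and $\eta=i\xi$ holds in $\h$ exactly if $\xi\in\m$ and
$\eta=J\xi$. Let $\rho:\h\to\End(\C^k)$, with $k\ge1$, be as in
lemma~\ref{ado}. Its restriction to $\g$ satisfies (1) and (2), and it
integrates to a homomorphism $R:G_0\to GL(k,\C)$.

Choose a sequence $g_1,g_2,\ldots$ which meets every component of $G$,
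repetitions being allowed. Let the $j$-th generator $f_j$ of $F$ act on
$G_0$ by the automorphism with differential $\Ad(g_j)$, and form
$\tilde G=G_0\rtimes F$. The covering map on $G_0$ and the assignment
$f_j\mapsto g_j$ define a surjective homomorphism $\tilde G\to G$.
It is a local isomorphism, so its kernel $\Lambda$ is discrete.

By the choice of $\rho$ there are $T_j\in GL(k,\C)$ with
$T_j\rho(\xi)T_j^{-1}=\rho(\Ad(g_j)\xi)$ for all $\xi$. Then
$T_jR(g)T_j^{-1}=R(f_jgf_j^{-1})$ for all $g\in G_0$. Since $F$ is free,
setting $R(f_j)=T_j$ extends $R$ to $\tilde G$.
\end{proof}

By a {\em Riemann domain} over a complex manifold $Y$ we mean a
connected complex manifold with a locally biholomorphic map to $Y$.
Put
\[
E=\End(\C^k)\oplus\C,
\]
and let $\tilde G$ act linearly on $E$ by $g\cdot(u,t)=(R(g)u,t)$.

\begin{proposition}\label{domain}
There is a simply-connected Riemann domain $\delta:\Omega\to E$ with a
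free and proper action of $\tilde G$ for which $\delta$ is equivariant.
\end{proposition}
\begin{proof}
Let $B=\C\setminus\N$, let $\beta:\tilde B\to B$ be the universal
covering, and identify $F$ with its deck group. The bundle
$(\tilde B\times GL(k,\C))/F$ over $B$ has connected fibres, and $B$ has
the homotopy type of a graph. Hence it has a smooth section. In other
words, there is a smooth map $a:\tilde B\to GL(k,\C)$ with
$a(fb)=R(f)a(b)$ for $f\in F$.

The group $\tilde G$ acts on $M=G_0\times\tilde B$ by
\[
(g'f)\cdot(g,b)=(g'fgf^{-1},fb),\qquad g'\in G_0,\ f\in F.
\]
This makes $M$ a simply-connected principal $\tilde G$-bundle over $B$.
The map
\[
\iota:M\to E,\qquad \iota(g,b)=(R(g)a(b),\beta(b))
\]
is equivariant. It is an immersion, because $\rho$ is injective.

On the trivial bundle $M\times E$ we define an invariant fibre metric:
the square of the length of $(u,t)$ at the point $(g,b)$ is
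$|(R(g)a(b))^{-1}u|^2+|t|^2$, with the euclidean norm on matrices. Let
$\nu$ be the real orthogonal complement of $d\iota(TM)$. The map
\[
\delta:\nu\to E,\qquad \delta(p,n)=\iota(p)+n
\]
is equivariant, and it is a local diffeomorphism along the zero section.
The set where it is a local diffeomorphism is open and invariant, and
$\nu/\tilde G$ is a vector bundle over $B$. So this set contains
$\Omega=\{(p,n):|n|<\epsilon(p)\}$, where $\epsilon$ is the pull-back of
a suitable positive continuous function on $B$.

We give $\Omega$ the complex structure pulled back by $\delta$.
The projection $\Omega\to M$ is equivariant and a homotopy equivalence.
Hence $\Omega$ is simply-connected and the action is free and proper.
\end{proof}

\section{Neighbourhoods of lines}
In this section $N\ge2$, $V=\C^{N+1}$ and $\P^N=\P(V)$.
The two lemmas are essentially known. The first is basic in
Kato's work on threefolds containing lines \cite{Ka}. The second is a
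Fatou--Bieberbach construction of the type found in \cite{DE} and
\cite{RR}.

\begin{lemma}\label{projective}
Let $\ell\subset\P^N$ be a line and let $f$ be a locally biholomorphic
map from a neighbourhood of $\ell$ to $\P^N$. Then $f$ coincides near
$\ell$ with an element of $PGL(V)$.
\end{lemma}
\begin{proof}
Let $U$ be a tubular neighbourhood of $\ell$ on which $f$ is defined.
It is simply-connected. Let $\hat U\subset V\setminus\{0\}$ be the cone
over $U$. Identifying $T_{[v]}\P^N$ with $\mathrm{Hom}(\C v,V/\C v)$, we
associate to each $v\ne0$ a non-zero $N$-form at $[v]$, namely
\[
\kappa(v)(\xi_1,\ldots,\xi_N)=\det(v,\xi_1(v),\ldots,\xi_N(v)).
\]
Note that $\kappa(\lambda v)=\lambda^{N+1}\kappa(v)$. Thus for
$[v]\in U$ there are exactly $N+1$ linear isomorphisms $L$ from $\C v$
to the line $f([v])\subset V$ with $f^*\kappa(Lv)=\kappa(v)$. They form
an unramified covering of $U$, which has a section. We obtain a
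holomorphic map $\hat f:\hat U\to V$ which is homogeneous of degree one
and induces $f$.

Let $\Pi\subset V$ be a plane with $\P(\Pi)\subset U$. By Hartogs'
theorem the restriction of $\hat f$ to $\Pi\setminus\{0\}$ extends to
$\Pi$, and by homogeneity it is linear. Hence $D^2\hat f_v(w,w)=0$ for
all pairs $(v,w)$ which span such a plane. These pairs form a non-empty
open subset of the connected manifold $\hat U\times V$. Therefore
$D^2\hat f=0$ and $\hat f$ is linear. It is invertible since $f$ is open.
\end{proof}

\begin{lemma}\label{FB}
Let $\ell\subset\P^N$ be a line, $U$ a neighbourhood of $\ell$ and
$p\in\ell$. Then $U$ contains an open neighbourhood of $p$ which is
biholomorphic to $\C^N$.
\end{lemma}
\begin{proof}
Choose affine coordinates in which $p=0$ and $\ell$ is the closure of
the $z_N$-axis. Write $\mu(z)=\max_{1\le j<N}|z_j|$. Since $\ell$ is
compact, there is an $\epsilon>0$ such that $U$ contains
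\[
U_\epsilon=\{z\in\C^N:\mu(z)<\epsilon\max(2,|z_N|)\}.
\]
After rescaling $z_1,\ldots,z_{N-1}$ we may take $\epsilon=1$.
With the convention $z_0=z_N$, define $\Phi:\C^N\to\C^N$ by
\[
\Phi_j(z)=z_j^2+\tfrac12z_{j-1}\quad(1\le j<N),\qquad
\Phi_N(z)=\tfrac12z_{N-1}.
\]
One can solve successively for $z_{N-1},\ldots,z_1,z_N$, so $\Phi$ is an
automorphism. It fixes $0$, and all eigenvalues of $d\Phi_0$ have modulus
$\frac12$. The basin of an attracting fixed point of an automorphism of
$\C^N$ is biholomorphic to $\C^N$ \cite{RR}.

If $z\notin U_1$, then
\[
\mu(\Phi(z))\ge\mu(z)^2-\tfrac12\mu(z)\ge\tfrac32\mu(z),\qquad
|\Phi_N(z)|\le\tfrac12\mu(z).
\]
So $\Phi$ maps the complement of $U_1$ into itself, and the basin of $0$
is contained in $U_1$.
\end{proof}

A connected complex manifold $X$ of dimension $N$ is {\em strongly
dominable} if for every $x\in X$ there is a holomorphic map $f:\C^N\to X$
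with $f(0)=x$ and $df_0$ invertible. An, Du, Guo, Wang and Xie proved
that a complex manifold is Oka if and only if it is strongly dominable
(\cite{ADGWX}, thm.~1.4). We verify strong dominability directly and use
their theorem only to pass from there to the Oka property.

A {\em line} in a Riemann domain $\pi:X\to\P^N$ is a compact curve which
$\pi$ maps biholomorphically onto a line. By compactness, $\pi$ is then
injective on a neighbourhood of this curve.

\begin{proposition}\label{lines}
Let $\pi:X\to\P^N$ be a Riemann domain which is a union of lines. Then:
\begin{enumerate}
\item $X$ is strongly dominable, hence Oka.
\item For every $\phi\in\Aut(X)$ there is an $A\in PGL(V)$ with
$\pi\circ\phi=A\circ\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion follows from lemma~\ref{FB}. For the second, apply
lemma~\ref{projective} to $\pi\circ\phi\circ\pi^{-1}$ near one line and
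use the identity principle.
\end{proof}

\section{Tubes over a Riemann domain}\label{tubes}
In this section and the next two we fix a Lie group $H$ of real dimension
$d$, a complex linear action of $H$ on a finite-dimensional vector space
$E\ne0$, and a Riemann domain $\delta:\Omega\to E$. We assume that $H$
acts freely and properly on $\Omega$ and that $\delta$ is equivariant.
The action on $E$ need not be faithful.

\subsection{The tube of an ellipsoid}
Let $W=\C\oplus E$, with $H$ acting trivially on the first summand, and
let $w=\dim_\C W$. Fix an integer
\[
m\ge\max(3w,d+2)
\]
and put $V=W\otimes\C^m$ and $N=wm-1$. Since $w\ge2$, we have
\begin{equation}\label{dims}
2m-2>d+1,\qquad 2N\ge d+4 .
\end{equation}
The group $H$ acts on the first factor of $V$ and the unitary group
$U(m)$ acts on the second. We write elements of $V$ as pairs $(x,y)$ with
$x=(x_j)\in\C^m$ and $y=(y_j)\in E^m$. On the open set
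$P=\{[x:y]:x\ne0\}$ of $\P(V)$ consider the real-analytic map
\[
r:P\to E,\qquad r([x:y])=\frac1{|x|^2}\sum_j\bar x_jy_j .
\]
It is $H$-equivariant and $U(m)$-invariant.

An {\em ellipsoid} is a set $Q=\{e\in E:\|e-c\|<1\}$, where $c\in E$ and
$\|\ \|$ is any hermitian norm. Its {\em tube} is the open set
\[
T(Q)=\Big\{[x:y]\in P:\ \sum_j\|y_j-x_jc\|^2<|x|^2\Big\}.
\]
It is $U(m)$-invariant, and $T(hQ)=hT(Q)$ for $h\in H$.

\begin{lemma}\label{tube}
Let $Q$ be an ellipsoid and $z=[x:y]\in T(Q)$. Put $e=r(z)$.
\begin{enumerate}
\item The point $e$ lies in $Q$.
\item For $0\le t\le1$ let $y^t_j=x_je+t(y_j-x_je)$ and $z^t=[x:y^t]$.
Then $z^t\in T(Q)$ and $r(z^t)=e$.
\item There is a line through $z$ which is contained in $T(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_j\bar x_j(y_j-x_je)=0$. This gives $r(z^t)=e$ and
\[
\sum_j\|y_j^t-x_jc\|^2=|x|^2\|e-c\|^2+t^2\sum_j\|y_j-x_je\|^2 .
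\]
Assertions (1) and (2) follow. For (3) choose $x'\ne0$ orthogonal to $x$
and put $y'_j=x'_jc$. For $(s,t)\in\C^2\setminus\{0\}$ we obtain
\begin{align*}
\sum_j\|sy_j+ty'_j-(sx_j+tx'_j)c\|^2
&=|s|^2\sum_j\|y_j-x_jc\|^2\\
&<|s|^2|x|^2+|t|^2|x'|^2=|sx+tx'|^2 .
\end{align*}
Thus the line joining $z$ and $[x':y']$ lies in $T(Q)$.
\end{proof}

\subsection{Gluing the tubes}
Form the fibre product
\[
\Omega\times_EP=\{(\omega,z)\in\Omega\times P:\delta(\omega)=r(z)\}.
\]
It is Hausdorff and second countable. As $\delta$ is a local
homeomorphism, so is the projection $\pi(\omega,z)=z$. We use the complex
structure for which $\pi$ is locally biholomorphic. (The projection to
$\Omega$ is then only real-analytic.)

Whenever $\sigma:Q\to\Omega$ is a continuous section of $\delta$ over an
ellipsoid $Q$, we put
\[
T(\sigma)=\{(\omega,z)\in\Omega\times_EP:\omega\in\sigma(Q),\ z\in T(Q)\}.
\]
This set is open. By lemma~\ref{tube}~(1), $\pi$ maps it biholomorphically
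onto $T(Q)$. Let $Z$ be the union of the sets $T(\sigma)$, taken over all
ellipsoids and all sections.

\begin{proposition}\label{Z}
The map $\pi:Z\to\P(V)$ is a Riemann domain, and $Z$ is homotopy
equivalent to $\Omega\times\P^{m-1}$. The groups $H$ and $U(m)$ act on
$Z$ in such a way that $\pi$ is equivariant. The action of $H$ is free
and proper.
\end{proposition}
\begin{proof}
Every $\omega\in\Omega$ is of the form $\sigma(c)$, where $\sigma$ is a
section over a small ellipsoid with center $c=\delta(\omega)$. Hence
\[
(\omega,[x])\mapsto\big(\omega,[x:(x_j\delta(\omega))_j]\big)
\]
is a topological embedding of $\Omega\times\P^{m-1}$ into $Z$.
By lemma~\ref{tube}~(2), the maps $(\omega,z)\mapsto(\omega,z^t)$ form a
deformation retraction of $Z$ onto its image. In particular $Z$ is
connected.

The actions are given by $h(\omega,z)=(h\omega,hz)$ for $h\in H$ and
$u(\omega,z)=(\omega,uz)$ for $u\in U(m)$. The first permutes the sets
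$T(\sigma)$, and the second preserves each of them. The action of $H$ is
free and proper because the projection $Z\to\Omega$ is equivariant.
\end{proof}

\section{Marked orbits}\label{marks}
Let $p_1,\ldots,p_s\in Z$ be points in distinct $H$-orbits. The map
$Z\to Z/H$ is a principal bundle over a smooth manifold of dimension
$2N-d\ge4$. By a {\em star with $q$ legs} in $Z/H$ we mean a union of
$q$ compact straight segments in a coordinate chart which have one common
end point, the center, and are otherwise disjoint.

Choose pairwise disjoint stars $S_1,\ldots,S_s$ such that $S_j$ has $j+2$
legs and its center is the image of $p_j$. Let $\Sigma\subset Z$ be the
preimage of their union, and put
\[
X=Z\setminus\Sigma .
\]
The set $\Sigma$ is closed and $H$-invariant. It is a finite union of
locally closed smooth submanifolds of dimension at most $d+1$. By
\eqref{dims} their codimension is at least three. By transversality, $X$
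is connected and $\pi_1(X)\simeq\pi_1(Z)\simeq\pi_1(\Omega)$.

\begin{lemma}\label{union}
The Riemann domain $X$ is a union of lines.
\end{lemma}
\begin{proof}
Let $p\in X\cap T(\sigma)$ and identify $T(\sigma)$ with $T(Q)$. The lines
through $p$ in $\P(V)$ form a $\P^{N-1}$. Those contained in $T(Q)$ form
an open subset, which is non-empty by lemma~\ref{tube}~(3). Those which
meet $\Sigma\cap T(\sigma)$ form the image of this set under the
projection from $p$. The image has measure zero, since $d+1<2N-2$.
\end{proof}

We now extend automorphisms of $X$ to an abstract boundary. Besides
$\Sigma$, this boundary contains the boundary of $Z$, about which we know
very little. The action of $U(m)$ serves to tell the two apart.

\begin{proposition}\label{orbits}
Every $\phi\in\Aut(X)$ extends to a homeomorphism of $Z$ which maps each
orbit $H\cdot p_j$ onto itself.
\end{proposition}
\begin{proof}
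Choose a $U(m)$-invariant Fubini--Study metric on $\P(V)$ and pull it
back to $Z$. Let $\bar Z$ be the completion of $Z$ with respect to the
Riemannian distance. As $Z$ is locally compact, it is open in $\bar Z$.
The map $\pi$ does not increase distances, so it extends continuously to
$\bar Z$.

Every smooth path in $Z$ with end points in $X$ can be approximated in
the $C^1$-topology by paths in $X$ with the same end points. Thus the
Riemannian distance of $X$ is the restriction of that of $Z$. Since $X$
is dense, $\bar Z$ is also the completion of $X$.

By lemma~\ref{union} and prop.~\ref{lines} we have
$\pi\circ\phi=A\circ\pi$ with $A\in PGL(V)$. The differentials of $A$ and
$A^{-1}$ are bounded on the compact manifold $\P(V)$. Hence $\phi$ and
$\phi^{-1}$ are Lipschitz, and $\phi$ extends to a homeomorphism of
$\bar Z$. This homeomorphism preserves
\[
\partial X=\bar Z\setminus X=\Sigma\cup(\bar Z\setminus Z).
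\]
It remains to recognize $\Sigma$ and the orbits $H\cdot p_j$ from the
topology of $\partial X$.

Every $U(m)$-orbit in $\P(V)$ has dimension at least $2m-2$. Indeed, for
$v\in V\setminus\{0\}$ there is a linear form $\lambda$ on $W$ with
$(\lambda\otimes1)v\ne0$. Then $\lambda\otimes1$ maps the orbit of $v$
onto a sphere in $\C^m$. So the orbit of $v$ has dimension at least
$2m-1$, and it is a circle bundle over the orbit of $[v]$.

The group $U(m)$ acts on $Z$ by isometries. Therefore the action extends
to a continuous action on $\bar Z$ which preserves $\bar Z\setminus Z$ and
for which $\pi$ is equivariant. The orbit of a point
$q\in\bar Z\setminus Z$ is homeomorphic to the quotient of $U(m)$ by a
closed subgroup of the stabilizer of $\pi(q)$. So it is a manifold of
dimension at least $2m-2$, which exceeds $d+1$ by \eqref{dims}. Hence
every neighbourhood of $q$ in $\partial X$ has topological dimension
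greater than $d+1$. On the other hand, $\Sigma=\partial X\cap Z$ is open
in $\partial X$ and has dimension $d+1$. It follows that
$\phi(\Sigma)=\Sigma$, and so $\phi(Z)=Z$.

Locally $\Sigma$ is the product of $\R^d$ with an open subset of a star.
Thus the local homology group $H_{d+1}(\Sigma,\Sigma\setminus\{q\};\Z)$
has rank $j+1\ge2$ if $q\in H\cdot p_j$, and rank at most one at all
points of $\Sigma$ outside these orbits. Consequently
$\phi(H\cdot p_j)=H\cdot p_j$ for every $j$.
\end{proof}

\section{Rigidity}
\begin{proposition}\label{rigid}
The points $p_1,\ldots,p_s$ can be chosen in such a way that every
automorphism of $X=Z\setminus\Sigma$ is given by an element of $H$.
\end{proposition}
\begin{proof}
We regard $V=W\otimes\C^m$ as the space of matrices with $w$ rows and $m$
columns. Each element of $H$ acts as left multiplication by an
invertible $(w\times w)$-matrix. In particular it does not change the row
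space of a matrix.

Fix a tube $T(\sigma)\simeq T(Q)$ and an open ball
$C\subset V\setminus\{0\}$ whose image in $\P(V)$ lies in $T(Q)$.
For $v\in C$ let $p(v)$ denote the point of $T(\sigma)$ over $[v]$.
Choose $v_0,\ldots,v_{N+1}\in C$ such that
\begin{enumerate}
\item $v_1,\ldots,v_{N+1}$ is a basis of $V$;
\item for any three distinct indices $i,j,l$, the $3w$ rows of
$v_i,v_j,v_l$ are linearly independent.
\end{enumerate}
Since $m\ge3w$, a generic choice has these properties.

We mark the $s=2N+3$ points $p(v)$, where $v$ runs through
\[
v_0,\qquad v_j,\qquad \tfrac12(v_0+v_j)\qquad(1\le j\le N+1).
\]
By (2) these matrices have pairwise distinct row spaces. So the marked
points lie in distinct $H$-orbits.

Let $\phi\in\Aut(X)$. We extend it to $Z$ by prop.~\ref{orbits}. After
composing $\phi$ with an element of $H$ we may assume that it fixes
$p(v_0)$. By prop.~\ref{lines} and continuity, $\pi\circ\phi=A\circ\pi$ on
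$Z$ for some $A\in GL(V)$. We normalize $A$ by $Av_0=v_0$.

Since $\phi$ maps each marked point into its own orbit, there are
$(w\times w)$-matrices $a_j$, $b_j$ with
\[
Av_j=a_jv_j,\qquad A(v_0+v_j)=b_j(v_0+v_j).
\]
By linearity of $A$ this gives
\[
(1-b_j)v_0+(a_j-b_j)v_j=0 .
\]
The rows of $v_0$ and $v_j$ are linearly independent, so $a_j=b_j=1$.
Now (1) shows that $A$ is the identity.

Thus $\pi\circ\phi=\pi$. As $\pi$ is a local homeomorphism, the fixed
point set of $\phi$ is open and closed in $Z$. It contains $p(v_0)$, and
therefore $\phi$ is the identity.
\end{proof}

\section{Proof of the Main theorem}
We first note that the topology of $\Aut(X)$ needs no separate
attention. If a Lie group $G$ acts freely and properly on $X$, then each
orbit map is a closed embedding. Hence $G\to\Aut(X)$ is a homeomorphism
onto its image.

\begin{proof}[Proof of theorem~\ref{main}]
Let $\tilde G$, $\Lambda$ and $\rho$ be given by prop.~\ref{lin}, and let
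$\delta:\Omega\to E$ be given by prop.~\ref{domain}. We carry out the
constructions of sections~\ref{tubes} and \ref{marks} with $H=\tilde G$,
choosing the marked points as in prop.~\ref{rigid}. The result is a
Riemann domain $\pi:\tilde X\to\P(V)$ on which $\tilde G$ acts freely and
properly, with $\Aut(\tilde X)=\tilde G$. It is simply-connected, because
$\Omega$ is. It is strongly dominable by lemma~\ref{union} and
prop.~\ref{lines}.

Put $X=\tilde X/\Lambda$. Then $\tilde X\to X$ is the universal covering,
and $G=\tilde G/\Lambda$ acts freely and properly on $X$. Strong
dominability passes from $\tilde X$ to $X$, so $X$ is an Oka manifold.
As in \cite{W}, an automorphism of $X$ lifts to $\tilde X$. The lift is an
element of $\tilde G$, so the automorphism belongs to $G$. This proves (1).

For $\xi\in\g$ the associated vector field on $\tilde X$ is the pull-back
by $\pi$ of the vector field on $\P(V)$ defined by the endomorphism
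$L_\xi\otimes1$ of $V$. Here $W=\C\oplus\End(\C^k)\oplus\C$ and
\[
L_\xi(x,u,t)=(0,\rho(\xi)u,0).
\]
Thus the vector field of $\eta$ is $i$ times that of $\xi$ if and only if
$L_\eta-iL_\xi$ is scalar. This endomorphism vanishes on the first summand
of $W$, so the condition means $\rho(\eta)=i\rho(\xi)$. By
prop.~\ref{lin} it is equivalent to $\xi\in\m$ and $\eta=J\xi$.
This proves (2).
\end{proof}

\begin{proof}[Proof of theorem~\ref{linear}]
A closed subgroup $H$ of $GL(k,\C)$ acts freely and properly by left
multiplication on the domain $\Omega=GL(k,\C)$ in $E=\End(\C^k)$.
In this case $\delta$ is injective, and hence so is $\pi:Z\to\P(V)$.
The manifold $X$ of prop.~\ref{rigid} is therefore a domain in $\P(V)$
with $\Aut(X)=H$. It is Oka by lemma~\ref{union} and prop.~\ref{lines}.
\end{proof}

\section{Countable groups}
For discrete groups the tubes can be replaced by coverings of one fixed
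domain in the projective plane. In $\C^2\subset\P^2$ consider the tori
\[
T_1=\{|z_1|=|z_2|=1\},\qquad T_2=\{|z_1-10|=|z_2-10|=1\},
\]
and let $K=T_1\cup T_2$.

\begin{lemma}\label{tori}
The domain $\P^2\setminus K$ is a union of lines, and its fundamental
group maps onto the free group $F_2$ of rank two.
\end{lemma}
\begin{proof}
The line at infinity misses $K$. Let $(a_1,a_2)\in\C^2\setminus K$. If
some $a_j$ lies on neither of the circles $|z|=1$ and $|z-10|=1$, then
the line $z_j=a_j$ misses $K$. Otherwise $a_1$ lies on one of the circles
and $a_2$ on the other, so that $|a_1-a_2|\ge8$. Since $|z_1-z_2|\le2$ on
$K$, the line $z_1-z_2=a_1-a_2$ misses $K$.

The tori lie in disjoint balls $B_1$, $B_2$ of radius $2$. By van Kampen's
theorem, $\pi_1(\P^2\setminus K)$ is the free product of the groups
$\pi_1(B_j\setminus T_j)$. By Alexander duality
$H_1(B_j\setminus T_j;\Z)\simeq\Z$.
\end{proof}

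\begin{proof}[Proof of theorem~\ref{surface}]
Choose a finite set $S\subset\P^2\setminus K$ which is preserved by no
projective transformation other than the identity. Five general points
on a smooth conic will do: they determine the conic, and five general
points of $\P^1$ have no non-trivial symmetry. Let
$Y=\P^2\setminus(K\cup S)$.

By lemma~\ref{tori}, $\pi_1(Y)$ maps onto $F_2$. Let $\Pi$ be the preimage
of the commutator subgroup of $F_2$. That subgroup has infinite index and
is free of infinite rank. Thus, given a countable group $G$, there is a
surjective homomorphism $\Pi\to G$. Let $\pi:Z\to Y$ be the connected
covering associated with its kernel. Then $G$ acts on $Z$ by deck
transformations, and each fibre of $\pi$ consists of infinitely many
$G$-orbits. Fix $p\in Z$ and put
\[
X=Z\setminus G\cdot p .
\]
Then $X$ is connected, $G$ acts freely and properly on it, and
$\pi(X)=Y$.

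Let $x\in X$. The lines through $\pi(x)$ which miss $K$ form a non-empty
open set. Choose one of them which misses the finite set
$(S\cup\{\pi(p)\})\setminus\{\pi(x)\}$. Being simply-connected, it lifts
to a line in $Z$ through $x$. The lift contains no point over $\pi(p)$,
except possibly $x$ itself, so it lies in $X$. By prop.~\ref{lines}, $X$
is an Oka surface.

Now let $\phi\in\Aut(X)$. By the same proposition
$\pi\circ\phi=A\circ\pi$ with $A\in PGL(3,\C)$. Since $\pi(X)=Y$, the map
$A$ preserves $K\cup S$. It therefore preserves the set $S$ of isolated
points, and so it is the identity.

It follows that $\phi$ restricts to a deck transformation of the covering
over $Y\setminus\{\pi(p)\}$. Removing a point does not change the
fundamental group of $Y$, so $\phi$ extends to a deck transformation of
$Z\to Y$. The extension preserves $Z\setminus X=G\cdot p$. Hence
$\phi(p)=g\cdot p$ for some $g\in G$. Two deck transformations which
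agree at one point are equal, so $\phi=g$.
\end{proof}

\end{document}
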